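\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\sharpp}{\textsf{\#P}}
\newcommand{\preset}[1]{{}^\bullet #1}
\newcommand{\postset}[1]{#1^\bullet}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fold}{\mathsf{Fold}}
\newcommand{\Sq}{\mathsf{Square}}

\begin{document}

\title{The Expected Execution Time of Free-Choice Workflow Nets is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Expected Execution Time is PSPACE-Complete}
\institute{}
\maketitle

\begin{abstract}
Timed Probabilistic Workflow Nets (TPWNs) model business processes with
concurrency, random choices and task durations. Meyer, Esparza and Offtermatt
showed that their expected execution time is computable in exponential time,
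and \sharpp-hard to compute for sound free-choice nets. We close the gap between
these bounds: comparing the expected time with a given number is
\PSPACE-complete.

Our first result is that polynomial space suffices for all TPWNs, with times and
weights written in binary.

Our second and main result is the matching lower bound. It holds for the fixed
threshold $1$ and for sound free-choice nets that use only the times $0$ and $1$
and only fair coins. If rational probabilities are allowed, it holds even for
block-structured nets, which are built by sequence, choice, parallel composition
and iteration.
\end{abstract}

\section{Introduction}

Workflow Petri nets are a standard formalism for business
processes~\cite{Aalst98}. Among them, the sound free-choice nets stand out for
their good algorithmic properties. Their expected cost is computable in
polynomial time~\cite{EHS}, and so are the best-case and worst-case execution
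times in the closely related model of sound deterministic
negotiations~\cite{EMW}.

The expected execution time is harder. Botezatu, V\"olzer and Thiele proved that
comparing it with a bound is \textsf{NP}-hard~\cite{BVT}. Meyer, Esparza and
Offtermatt~\cite{MEO} introduced Timed Probabilistic Workflow Nets (TPWNs) and
obtained the best bounds we are aware of. They compute the expected time of any
TPWN in exponential time. They also prove \sharpp-hardness, even of
approximation, for sound acyclic free-choice nets with times $0$ and $1$ and
fair coins.

In this paper we determine the exact complexity of the following
\emph{threshold problem}, where $ET_\W$ denotes the expected time of $\W$.
\begin{quote}
\textbf{Given}: A TPWN $\W$ and a rational number $c$.\\
\textbf{Decide}: Is $ET_\W\le c$?
\end{quote}

\begin{theorem}\label{thm:main}
The threshold problem is \PSPACE-complete under polynomial-time many-one
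reductions. It remains \PSPACE-hard for $c=1$ on each of the following classes:
\begin{itemize}
\item[(1)] block-structured TPWNs with all times in $\{0,1\}$;
\item[(2)] sound free-choice TPWNs with all times in $\{0,1\}$, all weights
equal to $1$, and all conflict sets of size at most $2$.
\end{itemize}
\end{theorem}

Class (2) is the class of the hardness theorem of~\cite{MEO}, except that cycles
are allowed. They cannot be avoided unless $\textsf{P}^{\sharpp}=\PSPACE$
(Proposition~\ref{prop:acyclic}).

The upper bound is a routine combination of the equation system of~\cite{MEO}
with space-efficient linear algebra. The work lies in the lower bound. General
safe and sound workflow nets can simulate a space-bounded Turing machine in
their markings (see e.g.~\cite{SPA}). This route is closed to us. The parallel
branches of a block-structured net never communicate, and no choice depends on
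the marking of another branch or on the elapsed time.

We therefore carry out the computation in the \emph{distribution} of the
execution time. We keep this distribution close to a geometric one, and regard
the difference as a power series. Its values at exponentially many points of a
circle in the complex plane form a table. Running the net in parallel with a
periodic net takes linear combinations of the entries, and putting the net into
a loop lets us square them. These two operations suffice to evaluate a
quantified Boolean formula. Each of them uses a \emph{single} copy of the net
built so far, so the final net has polynomial size. Each also produces unwanted
terms that are far larger than the wanted ones, and much of the construction
serves to cancel these terms exactly.

Three ingredients are classical. Encoding truth assignments by means of prime
periods goes back to Stockmeyer and Meyer~\cite{SM}. Replacing quantifiers by
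arithmetic is in the spirit of Shamir~\cite{Shamir}. Lemma~\ref{lem:real} is an
effective variant of the Coxian representation of phase-type distributions
(see~\cite{Cumani,CM}).

Proofs that are not given in the main text are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

We recall the model of~\cite{MEO}. Numbers are written in binary unless stated
otherwise.

\smallskip
\noindent\textbf{Workflow nets.} A \emph{workflow net} is a Petri net with
places $P$, transitions $T$, a place $i$ without incoming arcs and a place $o$
without outgoing arcs, in which every node lies on a path from $i$ to $o$. We
write $\preset{x}$ and $\postset{x}$ for the predecessors and successors of a
node or a set of nodes. The initial marking has a single token, on $i$. All our
nets are \emph{1-safe}, that is, no reachable marking has two tokens on a place,
and so we treat markings as sets. The net is \emph{sound} if $\{o\}$ can be
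reached from every reachable marking.

\smallskip
\noindent\textbf{Conflicts.} Let $t$ be enabled at $M$. Its \emph{conflict set}
$C(t,M)$ consists of the transitions enabled at $M$ that share an input place
with $t$, including $t$ itself. The net is \emph{confusion-free} if
$C(u,M)=C(u,M\setminus\preset{t})=C(u,(M\setminus\preset{t})\cup\postset{t})$
whenever a reachable marking $M$ enables transitions $t,u$ with disjoint
presets. It is \emph{free-choice} if the postsets of any two places are equal or
disjoint. Free-choice nets are confusion-free.

\smallskip
\noindent\textbf{Time and probability.} A \emph{TPWN} is a 1-safe confusion-free
workflow net with weights $w\colon T\to\Q_{>0}$ and times $\tau\colon T\to\N$.
In each step a scheduler selects a conflict set $C$, and $t\in C$ fires with
probability $w(t)/w(C)$, where $w(C)$ is the total weight of $C$. Tokens carry
timestamps, and the initial token has timestamp $0$. The tokens produced by $t$
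get the largest timestamp consumed by $t$, plus $\tau(t)$. The \emph{execution
time} is the timestamp of the token of the marking $\{o\}$, or $\infty$ if this
marking is never reached. Its expectation $ET_\W$ is the same for all
schedulers, and is finite exactly for sound nets~\cite[Theorem~1]{MEO}.

\section{Block-Structured Workflow Nets}\label{sec:blocks}

We describe block-structured nets by expressions, which are a timed and
probabilistic form of process trees~\cite{LFA}.

\begin{definition}[Expressions]
\emph{Expressions} are given by the grammar
\[
X ::= \zero \mid \one \mid X;X \mid X\parallel X \mid X\oplus_p X \mid X^{*p}
\qquad (p\in\Q,\ 0<p<1).
\]
The \emph{duration} $T_X$ is a random variable. We set $T_\zero=0$, $T_\one=1$,
$T_{X;Y}=T_X+T_Y$ and $T_{X\parallel Y}=\max(T_X,T_Y)$. The duration of
$X\oplus_pY$ is $T_X$ with probability $p$, and $T_Y$ otherwise. The duration of
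$X^{*p}$ is, with probability $(1-p)p^n$, the sum of $n\ge0$ copies of $T_X$.
All operands, copies and choices are independent.
\end{definition}

The size of an expression is its written length, so subexpressions are not
shared. We translate $X$ into a TPWN $\W_X$ of linear size, and call the
resulting nets \emph{block-structured}. Unless stated otherwise, transitions
have time $0$ and weight~$1$.
\begin{itemize}
\item $\W_\zero$ and $\W_\one$ have a single transition, with time $0$ and $1$,
respectively.
\item For $X;Y$, merge the final place of $\W_X$ with the initial place of
$\W_Y$.
\item For $X\parallel Y$, add a transition from a new place $i$ to both initial
places, and a transition from both final places to a new place $o$.
\item For $X\oplus_pY$, add transitions of weights $p$ and $1-p$ from a new
place $i$ to the two initial places, and merge the final places.
\item For $X^{*p}$, add places $i,\ell,o$. Add a transition from $i$ to $\ell$,
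one of weight $p$ from $\ell$ to the initial place of $\W_X$, one from the final
place of $\W_X$ to $\ell$, and one of weight $1-p$ from $\ell$ to $o$.
\end{itemize}
By structural induction, $\W_X$ is sound, 1-safe and free-choice. The same
induction shows that its execution time is distributed as $T_X$ under the
scheduler that always finishes the left operand of $\parallel$ first. Hence
$ET_{\W_X}=\mathbb{E}(T_X)<\infty$.

\smallskip
\noindent\textbf{Generating functions.} Let $f_X(z)=\sum_t\Pr(T_X=t)z^t$ and
$F_X(z)=\sum_t\Pr(T_X\le t)z^t$, so that $f_X=(1-z)F_X$. We write $\odot$ for
the Hadamard product, which multiplies two series coefficient by coefficient.
Then
\begin{align*}
f_{X;Y}&=f_Xf_Y, & f_{X\oplus_pY}&=pf_X+(1-p)f_Y,\\
F_{X\parallel Y}&=F_X\odot F_Y, & f_{X^{*p}}&=\frac{1-p}{1-pf_X}.
\end{align*}
For the geometric distribution $X=\one^{*\gamma}$ we denote $f_X$ and $F_X$ by
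\[
b_\gamma(z)=\frac{1-\gamma}{1-\gamma z}
\qquad\text{and}\qquad
B_\gamma(z)=\sum_{t\ge0}(1-\gamma^{t+1})z^t .
\]

\begin{definition}[Signal]
Let $0<\gamma<1$ be rational. The \emph{signal} of $X$ at \emph{base} $\gamma$
is the series $D=F_X-B_\gamma$. Equivalently, $f_X=b_\gamma+(1-z)D$.
\end{definition}

The coefficient of $z^t$ in $D$ is $\gamma^{t+1}-\Pr(T_X>t)$. So $D$ converges
absolutely for $|z|\le1$, and
\begin{equation}\label{eq:mean}
ET_{\W_X}=\frac{\gamma}{1-\gamma}-D(1).
\end{equation}

\noindent\textbf{Rebasing.} Applying an operator to $X$ changes both the signal
and the geometric part. We need a way to make the latter geometric again.

A series is \emph{simple} if it is given in the form
$A(z)/\prod_{l=1}^n(1-(\alpha_lz)^d)$. Here $A\in\Q[z]$ is given by the list of
all its coefficients, $d\ge1$ is given in unary, and the \emph{rates} $\alpha_l$
are rationals in $[0,1)$. The series is \emph{$\gamma$-simple} if all rates are
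smaller than $\gamma$. Small simple perturbations of $b_\gamma$ can be realized
by expressions:

\begin{lemma}\label{lem:real}
Given a base $\gamma$ and a $\gamma$-simple series $R$, one can compute in
polynomial time a rational $\delta\in(0,1)$ and expressions $Y^+,Y^-$ such that
$b_\gamma\pm\delta R=(1\pm\delta R(1))\,f_{Y^\pm}$.
\end{lemma}

\begin{lemma}[Rebasing]\label{lem:rebase}
Given a base $\gamma$ and a $\gamma$-simple series $R$ with $R(1)=1$, one can
compute in polynomial time $\delta\in(0,1)$ and an expression $Y$ with the
following property. Whenever $f_X=R+(1-z)D$, the expression $X\oplus_\delta Y$
has signal $\delta D$ at base $\gamma$.
\end{lemma}
\begin{proof}
Take $\delta$ and $Y=Y^-$ from Lemma~\ref{lem:real}. Then
$\delta f_X+(1-\delta)f_Y=\delta f_X+b_\gamma-\delta R=b_\gamma+(1-z)\delta D$.
\qed
\end{proof}

\begin{example}
For $\gamma=1/2$ and $R=z$ we have $b_\gamma-z/4=1/2+z^2b_\gamma/4$. So we can
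take $\delta=1/4$ and $Y=\zero\oplus_{2/3}(\one;\one;\one^{*1/2})$.
\end{example}

Note that $\delta$ and $Y$ depend only on $\gamma$ and $R$, however complicated
$X$ and $D$ may be. Every time we rebase, we move from the current base $\gamma$
to $\gamma^+=(1+\gamma)/2$. For a base of the form $1-2^{-k}$, this increases
$k$ by one.

\section{Computation of the expected time in polynomial space}\label{sec:upper}

We start from the equation system that Meyer, Esparza and Offtermatt derive from
their earliest-first scheduler. Let $H$ be the largest time of a sound TPWN. A
\emph{state} is a vector $x\in\{\bot,0,\dots,H\}^P$ of timestamps, where $\bot$
stands for an empty place. Let $C_x$ be a conflict set of the marking of $x$
that minimizes $\max_{p\in\preset{C}}x_p$, with ties broken by a fixed order,
and let $r(x)$ be this minimum. For $t\in C_x$, the state $x\cdot t$ is obtained
by firing $t$, subtracting $\max_{p\in\preset{t}}x_p$ from all timestamps, and
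replacing negative values by $0$. Let $S$ be the set of states reachable by such
steps from the initial state $x_0$. By~\cite[Theorem~2 and Lemma~2]{MEO}, the
system with one equation
\begin{equation}\label{eq:system}
y_x=\begin{cases}
x_o & \text{if the marking of $x$ is $\{o\}$,}\\[2pt]
r(x)+\sum_{t\in C_x}\frac{w(t)}{w(C_x)}\,y_{x\cdot t} & \text{otherwise}
\end{cases}
\end{equation}
for each $x\in S$ has a unique solution, and $y_{x_0}=ET_\W$.

\begin{theorem}\label{thm:upper}
The expected time of a TPWN can be computed, as a fraction or $\infty$, with
polynomial working space. The threshold problem is in \PSPACE.
\end{theorem}
\begin{proof}
Markings and states have polynomial size. By Savitch's theorem, soundness and
membership in $S$ are thus decidable in polynomial space. For an unsound net we
output $\infty$.

For a sound net, scale the weights to integers, clear the denominator in each
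equation of~\eqref{eq:system}, and add the equation $y_x=0$ for each state
$x\notin S$. We get a nonsingular integer system of exponential dimension. Each
of its coefficients has polynomially many bits and is computable in polynomial
space. By Cramer's rule, $ET_\W$ is a quotient of two determinants.

Integer determinants are computable in uniform
$\textsf{NC}^2$~\cite{Berkowitz,Cook}, and hence in space $O(\log^2n)$ on inputs
of length $n$~\cite{Borodin}. We run this algorithm on the two exponentially
large matrices, recomputing each input bit when it is read. This takes
polynomial space. Multiplication and comparison of integers need logarithmic
space, so the quotient can be compared with $c$ in the same way.
\qed
\end{proof}

For acyclic nets, on the other hand, the lower bound of~\cite{MEO} is already
tight.

\begin{proposition}\label{prop:acyclic}
The expected time of a sound acyclic free-choice TPWN can be computed in
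polynomial time with one call to a \sharpp{} oracle.
\end{proposition}

\section{A matching lower bound for the expected time}\label{sec:lower}

We reduce from the truth problem for quantified Boolean formulas with a matrix
in conjunctive normal form (CNF), which is \PSPACE-complete~\cite{SM}. We turn
the formula into a program that manipulates a table, and then execute the
program on signals.

\subsection{Folding programs}

A \emph{folding program} consists of a CNF formula $\psi$ over variables
$x_1,\dots,x_N$ and a list of $L$ instructions. Its state is a function
$V\colon\{0,1\}^i\to\Q$. Initially $i=N$, and $V$ is the truth table of $\psi$.
There are two kinds of instructions:
\begin{itemize}
\item $\Fold(\lambda)$, for $\lambda\in\Q$, removes the last variable. It
replaces $V$ by the function $x\mapsto\lambda V(x,0)+(1-\lambda)V(x,1)$.
\item $\Sq$ replaces $V$ by the function $x\mapsto V(x)^2$.
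\end{itemize}
Exactly $N$ instructions are folds, so the \emph{result} is a single number. The
program is \emph{bounded} if all values of all its states lie in $[-3,3]$, and
$|\lambda|+|1-\lambda|\le7$ for all its folds.

\begin{lemma}\label{lem:qbf}
Given a closed quantified Boolean formula, one can compute in polynomial time a
bounded folding program whose result is $1$ if the formula is true, and $-1$ if
it is false.
\end{lemma}
\begin{proof}
Let the formula be $Q_1y_1\cdots Q_ny_n\,\varphi$. We introduce auxiliary
variables $u_0$ and $u_l,u_l'$ for $1\le l\le n$, and order all variables as
$u_0,\,u_1',u_1,y_1,\dots,u_n',u_n,y_n$. We obtain $\psi$ by adding all
auxiliary variables, as positive literals, to every clause of $\varphi$.

Initially, $V$ has value $1$ wherever some auxiliary variable is $1$. Both kinds
of instructions preserve this property for the auxiliary variables that remain.
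Hence folding an auxiliary variable applies the map
$a\mapsto\lambda a+1-\lambda$ to the values at which all auxiliary variables are
$0$. We follow only these values.

For $l=n,\dots,1$ we first execute $\Fold(1/2)$. This averages the two truth
values for $y_l=0$ and $y_l=1$, giving $0$, $1/2$ or $1$. Depending on $Q_l$,
we continue with three instructions, which act on these three numbers as
follows:
\begin{align*}
\forall:\quad&(0,\tfrac12,1)\xrightarrow{\Fold(4/3)}(-\tfrac13,\tfrac13,1)
\xrightarrow{\Sq}(\tfrac19,\tfrac19,1)\xrightarrow{\Fold(9/8)}(0,0,1),\\
\exists:\quad&(0,\tfrac12,1)\xrightarrow{\Fold(4)}(-3,-1,1)
\xrightarrow{\Sq}(9,1,1)\xrightarrow{\Fold(-1/8)}(0,1,1).
\end{align*}
This evaluates the quantifier. Finally, $\Fold(2)$ removes $u_0$ and maps the
truth values $0$ and $1$ to $-1$ and $1$.
\qed
\end{proof}

\subsection{Storing a table in a signal}\label{sec:store}

Fix a bounded folding program, and let $s\ge1$ bound the number of literal
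occurrences in $\psi$. Let $q_1,\dots,q_N$ be the first $N$ odd primes, and put
\begin{equation}\label{eq:param}
m=2q_1\cdots q_N,\quad K=N+1,\quad J=2+2N+6(L-N),\quad \eta=8^{-L}/2 .
\end{equation}
Let $k$ be the least natural number with $2s(K+J)m\,2^{-k}\le\eta$, and put
$\rho=1-2^{-k}$. The primes $q_i$ and the number $k$ are polynomially bounded in
the size of the program.

Let $\Omega_i$ be the group of complex roots of unity whose order divides
$2q_1\cdots q_i$, and let $\Omega=\Omega_N$. Each $\omega\in\Omega$ encodes a
truth assignment. We set $x_l(\omega)=1$ if $\omega^{m/q_l}=1$, that is, if
$q_l$ does not divide the order of $\omega$, and $x_l(\omega)=0$ otherwise. Note
that $x_l(-\omega)=x_l(\omega)$. A \emph{table} is a function
$v\colon\Omega\to\Cx$. It is an \emph{$\varepsilon$-copy} of
$V\colon\{0,1\}^i\to\Q$ with \emph{phase} $a$ if $a$ is an even integer and
\[
\bigl|v(\omega)-\omega^aV(x_1(\omega),\dots,x_i(\omega))\bigr|\le\varepsilon
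\qquad\text{for all }\omega\in\Omega_i .
\]

From now on every expression that holds a table comes with a base
$\gamma=1-2^{-k'}$, where $k'\ge k$.

\begin{definition}[Stored table]
An expression with signal $D$ \emph{stores the table $v$ at depth $j\ge0$} if
there is a real $\sigma>0$ such that, for all $\omega\in\Omega$,
\[
D(\rho^j\omega)=\sigma\,v(\omega)
\qquad\text{and}\qquad
D(\rho^l\omega)=0\quad\text{for }0\le l<j .
\]
\end{definition}

So the table sits on the circle of radius $\rho^j$, surrounded by $j$ rings of
zeros. The factor $\sigma$ can be extremely small, but we never need to compute
it. The next lemma provides the initial table.

\begin{lemma}\label{lem:load}
One can compute in polynomial time an expression, together with its base, that
stores at depth $J-2$ an $\eta$-copy of the truth table of $\psi$ with
phase~$0$.
\end{lemma}

\subsection{Operations on stored tables}

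A \emph{step} puts an expression $X$ with base $\gamma$ into a context, and
rebases the result to $\gamma^+$. The new expression contains $X$ exactly once.
In all steps below, the rest of the new expression is computable in polynomial
time from $\gamma$, $\rho$ and the parameters of the step, independently of $X$.

The following lemma explains the rings of zeros. A parallel branch terminates
with probability $1$, and so it cannot remove the old signal. It can only add
rescaled and rotated copies of it. We therefore move the table outwards, to a
ring on which the old signal vanishes.

\begin{lemma}\label{lem:linear}
Let $X$, with base $\gamma$, store $v$ at depth $j$.
\begin{itemize}
\item[(1)] \emph{Delay.} Let $A$ be an expression for which $f_A$ is given as a
$\gamma^+$-simple series. One step yields an expression that stores
$\omega\mapsto f_A(\rho^j\omega)\,v(\omega)$ at depth $j$.
\item[(2)] \emph{Filter.} Let $j\ge2$ and let $d$ divide $m$. Let $\kappa$ be a
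function on the $d$-th roots of unity such that the $d$-periodic sequence
$c_t=\sum_\zeta\kappa(\zeta)\zeta^t$ is rational. One step, with parameters
$c_0,\dots,c_{d-1}$, yields an expression that stores
$\omega\mapsto\sum_\zeta\kappa(\zeta)\,v(\zeta\omega)$ at depth $j-2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $D$ be the signal of $X$.

(1) We have $f_{X;A}=b_\gamma f_A+(1-z)f_AD$, and $b_\gamma f_A$ is
$\gamma^+$-simple. Rebasing gives a positive multiple of the signal $f_AD$.

(2) The series $G=\sum_tc_t\rho^{2t}z^t$ is simple with rate $\rho^2$. We apply
Lemma~\ref{lem:real} with base $\rho$ to $(1-z)G$, and obtain $\delta>0$ and an
expression $Y$ with $F_Y=B_\rho+\delta G$. That is,
\[
\Pr(T_Y\le t)=1-\rho^{t+1}+\delta c_t\rho^{2t}.
\]
Then $f_{X\parallel Y}=R+(1-z)(D\odot F_Y)$, where
$R=(1-z)(B_\gamma\odot F_Y)$. The coefficient of $z^t$ in $B_\gamma\odot F_Y$ is
$1$ plus a sum of terms $\alpha^t$ with rational $d$-periodic factors, where
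$\alpha\in\{\gamma,\rho,\rho^2,\gamma\rho,\gamma\rho^2\}$. So $R$ is
$\gamma^+$-simple and $R(1)=1$. Rebasing gives a positive multiple of the signal
\[
(D\odot F_Y)(z)=D(z)-\rho D(\rho z)
+\delta\sum_\zeta\kappa(\zeta)\,D(\rho^2\zeta z).
\]
Let $z=\rho^l\omega$ with $\omega\in\Omega$, and note that
$\zeta\omega\in\Omega$. For $l<j-2$ all terms vanish. For $l=j-2$ the first two
vanish, and the last equals
$\delta\sigma\sum_\zeta\kappa(\zeta)v(\zeta\omega)$.
\qed
\end{proof}

A loop acts nonlinearly on the signal, but its quadratic term is dwarfed by its
linear term. We remove the latter by a symmetry: the square of an odd function
is even.

\begin{lemma}\label{lem:square}
Let $X$ store $v$ at depth $j\ge6$, and let $0<p\le1/100$ be rational. Six steps
yield an expression that stores at depth $j-6$ a table of the form
\[
\omega\mapsto(1+e(\omega))\,\omega^2
\Bigl(\frac{v(\omega)+v(-\omega)}{2}\Bigr)^2,
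\qquad\text{where } |e(\omega)|\le13p .
\]
\end{lemma}
\begin{proof}
All filters in this proof have $d=2$.

\emph{Steps 1 and 2: making the table odd.} We delay by $A=\one$, and filter
with $\kappa(\pm1)=\pm1/2$. The resulting expression $X'$ stores
$u(\omega)=\omega\,(v(\omega)+v(-\omega))/2$ at depth $j-2$. We have
$u(-\omega)=-u(\omega)$. Let $\gamma$ be the base of $X'$, and let $D$ be its
signal.

\emph{Step 3: the loop.} We form $(X')^{*p}$. Put
\[
g=\frac{1-p}{1-pf_{X'}},\qquad h=\frac{1-p}{1-pb_\gamma},\qquad
r=\frac{p}{1-p}.
\]
The generating function of the loop is $g$, and $g-h=r\,hg\,(f_{X'}-b_\gamma)$.
So $g=h+(1-z)D^*$ with $D^*=r\,hg\,D$. In particular, $D^*$ vanishes wherever
$D$ does. Substituting $g=h+(1-z)\,r\,hg\,D$ into $D^*=r\,hg\,D$ gives the exact
identity
\begin{equation}\label{eq:loop}
D^*=r\,h^2\bigl(D+r\,(1-z)\,g\,D^2\bigr).
\end{equation}
The series $h$ is simple with the single rate $\beta=\gamma/(1-p(1-\gamma))$.
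Since $1-\beta\ge(1-p)(1-\gamma)$, we have $\beta<\gamma^+$. After rebasing we
store $\omega\mapsto D^*(z)$ at depth $j-2$. Here and below, $z$ abbreviates
$\rho^{j-2}\omega$.

\emph{Steps 4 to 6: cancelling the linear term.} The filter with $\kappa(1)=0$
and $\kappa(-1)=1$ gives the table $\omega\mapsto D^*(-z)$ at depth $j-4$.

Let $p'=p\,b_\gamma(\rho^2)$ and $A'=(\one^{*\gamma\rho^2})^{*p'}$. Since
$p'b_{\gamma\rho^2}(y)=p\,b_\gamma(\rho^2y)$, we have
$f_{A'}(y)=h(\rho^2y)/h(\rho^2)$, a simple series with rate $\beta\rho^2$. So
the delay by $A';A'$ gives the table $\omega\mapsto h(z)^2D^*(-z)$ at depth
$j-4$.

Finally, we filter with $\kappa(\pm1)=1/2$. By~\eqref{eq:loop} and
$D(-z)=-D(z)$, the table at depth $j-6$ is
\begin{multline*}
\frac{h(z)^2D^*(-z)+h(-z)^2D^*(z)}{2}\\
=r^2D(z)^2\cdot h(z)^2h(-z)^2\cdot\frac{(1-z)g(z)+(1+z)g(-z)}{2}.
\end{multline*}
The first factor is $r^2\sigma^2u(\omega)^2$, and the positive constant
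$r^2\sigma^2$ can be dropped. Both $g$ and $h$ are probability generating
functions with constant coefficient at least $1-p$. So they differ from $1$ by
at most $2p$ on the closed unit disc, and the last fraction differs from $1$ by
at most $4p$. Hence
$|e(\omega)|\le(1+2p)^4(1+4p)-1\le\exp(12p)-1\le13p$.
\qed
\end{proof}

\subsection{The reductions}

\subsubsection{First reduction: block-structured nets.}
We can now execute the program.

\begin{theorem}\label{thm:lower}
Given a closed quantified Boolean formula, one can compute in polynomial time a
block-structured TPWN $\W$ with times in $\{0,1\}$ such that $ET_\W<1$ if the
formula is true, and $ET_\W>1$ if it is false.
\end{theorem}
\begin{proof}
Take the program of Lemma~\ref{lem:qbf} and the parameters of
Section~\ref{sec:store}. For $l=0,\dots,L$ we construct an expression that
stores an $8^l\eta$-copy, with a known phase, of the state of the program after
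$l$ instructions. For $l=0$ this is Lemma~\ref{lem:load}. A fold will lower the
depth by $2$, and a squaring by $6$. By~\eqref{eq:param}, the depth thus reaches
$0$ exactly after the last instruction.

Suppose that we store an $\varepsilon$-copy $v$ of $V\colon\{0,1\}^i\to\Q$ with
phase $a$, where $\varepsilon=8^l\eta$ and $l<L$. Then
$\eta\le\varepsilon\le1/2$.

\emph{Case 1: the next instruction is $\Fold(\lambda)$.} Let $q=q_i$. We filter
with $d=q$ and
\[
\kappa(1)=1-\lambda,\qquad
\kappa(\zeta)=\frac{\lambda\,\zeta^{-a}}{q-1}\quad\text{for }\zeta\ne1 .
\]
The sequence $c_t$ is rational: it equals $1$ if $t\equiv a\pmod q$, and
$1-\lambda-\lambda/(q-1)$ otherwise. Let $\omega\in\Omega_{i-1}$ and
$x=(x_1(\omega),\dots,x_{i-1}(\omega))$. The order of $\zeta\omega\in\Omega_i$
is the product of the orders of $\zeta$ and $\omega$. So $\zeta\omega$ encodes
$(x,1)$ if $\zeta=1$, and $(x,0)$ otherwise. It follows that
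$\sum_\zeta\kappa(\zeta)v(\zeta\omega)$ differs from
$\omega^a(\lambda V(x,0)+(1-\lambda)V(x,1))$ by at most
$(|\lambda|+|1-\lambda|)\varepsilon\le7\varepsilon$. The phase remains $a$.

\emph{Case 2: the next instruction is $\Sq$.} We apply Lemma~\ref{lem:square}
with $p=\eta/208$. Let $\omega\in\Omega_i$ encode $x\in\{0,1\}^i$. Then
$-\omega$ also encodes $x$. Since $a$ is even, $y=(v(\omega)+v(-\omega))/2$ is
within $\varepsilon$ of $\omega^aV(x)$. As $|V(x)|\le3$, we have $|y|\le4$ and
\[
\bigl|(1+e(\omega))\,\omega^2y^2-\omega^{2a+2}V(x)^2\bigr|
\le\varepsilon(6+\varepsilon)+16\cdot13p\le7\varepsilon+\eta\le8\varepsilon .
\]
The new phase is $2a+2$.

In the end we have an expression $X$, with a base $\gamma=1-2^{-k'}$, that
stores at depth $0$ a $1/2$-copy $v$ of the result $\pm1$. Its signal satisfies
$D(1)=\sigma v(1)$ with $\sigma>0$. So the real number $D(1)$ is positive if the
formula is true, and negative if it is false. By~\eqref{eq:mean}, the expected
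time of $X$ is $c-D(1)$, where $c=2^{k'}-1>1$. Let $\W$ be the net of
$X\oplus_{1/c}\zero$. Then $ET_\W=1-D(1)/c$.

It remains to bound the running time. After Lemma~\ref{lem:load} we perform at
most $6L$ steps, each of which increases the exponent of the base by one. So all
bases have polynomial size, and so do the phases and the other parameters. Each
step adds a context of polynomial size around a single copy of the previous
expression. Hence the construction takes polynomial time.
\qed
\end{proof}

\subsubsection{Second reduction: fair coins.}
Dyadic probabilities are replaced by sequences of coin flips in~\cite{MEO}. Our
probabilities are arbitrary rationals and have to be preserved exactly, so we
use rejection sampling.

\begin{lemma}\label{lem:coins}
Given a block-structured TPWN, one can compute in polynomial time a sound
free-choice TPWN with the same expected time, all times in $\{0,1\}$, all
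weights equal to $1$, and all conflict sets of size at most $2$.
\end{lemma}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:upper}
and~\ref{thm:lower} and Lemma~\ref{lem:coins}.

\section{Conclusion}

Comparing the expected execution time of a TPWN with a threshold is
\PSPACE-complete. Restricting the nets to be sound and free-choice, or even
block-structured, does not lower the complexity, although it makes the expected
cost computable in polynomial time~\cite{EHS}. Forbidding cycles in free-choice
nets lowers it to the level of \sharpp.

Our lower bound concerns the exact value. The distance between $ET_\W$ and $1$
in Theorem~\ref{thm:lower} can be doubly exponentially small, and so the theorem
does not cover approximation up to an additive error given in binary. For sound
free-choice nets with cycles, that problem is \sharpp-hard by~\cite{MEO} and
solvable in polynomial space by Theorem~\ref{thm:upper}. We leave its exact
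complexity open.

\begin{thebibliography}{99}

\bibitem{Aalst98}
van der Aalst, W.M.P.: The application of Petri nets to workflow management.
J. Circuits Syst. Comput. 8(1), 21--66 (1998)

\bibitem{Berkowitz}
Berkowitz, S.J.: On computing the determinant in small parallel time using a
small number of processors. Inf. Process. Lett. 18(3), 147--150 (1984)

\bibitem{Borodin}
Borodin, A.: On relating time and space to size and depth. SIAM J. Comput.
6(4), 733--744 (1977)

\bibitem{BVT}
Botezatu, M., V\"olzer, H., Thiele, L.: The complexity of deadline analysis for
workflow graphs with multiple resources. In: BPM 2016. Also IBM Research Report
RZ~3896 (2016)

\bibitem{CM}
Commault, C., Mocanu, S.: Phase-type distributions and representations: some
results and open problems for system theory. Int. J. Control 76(6), 566--580
(2003)

\bibitem{Cook}
Cook, S.A.: A taxonomy of problems with fast parallel algorithms. Inf. Control
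64, 2--22 (1985)

\bibitem{Cumani}
Cumani, A.: On the canonical representation of homogeneous Markov processes
modelling failure-time distributions. Microelectron. Reliab. 22(3), 583--602
(1982)

\bibitem{EHS}
Esparza, J., Hoffmann, P., Saha, R.: Polynomial analysis algorithms for free
choice probabilistic workflow nets. Perform. Eval. 117 (2017). arXiv:1606.00175

\bibitem{EMW}
Esparza, J., Muscholl, A., Walukiewicz, I.: Static analysis of deterministic
negotiations. In: LICS 2017. arXiv:1704.04190

\bibitem{LFA}
Leemans, S.J.J., Fahland, D., van der Aalst, W.M.P.: Discovering
block-structured process models from event logs -- a constructive approach. In:
Petri Nets 2013

\bibitem{MEO}
Meyer, P.J., Esparza, J., Offtermatt, P.: Computing the expected execution time
of probabilistic workflow nets. In: TACAS 2019. Results are numbered as in
arXiv:1811.06961

\bibitem{SPA}
Schwanen, C.T., Pakusa, W., van der Aalst, W.M.P.: Computational complexity of
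alignments. arXiv:2603.05331 (2026)

\bibitem{Shamir}
Shamir, A.: IP = PSPACE. J. ACM 39(4), 869--877 (1992)

\bibitem{SM}
Stockmeyer, L.J., Meyer, A.R.: Word problems requiring exponential time. In:
STOC 1973, pp. 1--9

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof for Section~\ref{sec:blocks}: Realizing simple perturbations}

\begin{proof}[of Lemma~\ref{lem:real}]
Let $R=A(z)/\prod_{l=1}^n(1-(\alpha_lz)^d)$. By adding rates equal to $0$ we may
assume $\deg A<nd$. Put $y=z^d$, $a_l=\alpha_l^d$ for $l\le n$, and
$a_{n+1}=\gamma^d$. For $1\le j\le n+1$ let
\[
U_j=\frac{y^{j-1}}{\prod_{l\le j}(1-a_ly)}
\qquad\text{and}\qquad
c_j=\prod_{l<j}(\gamma^d-a_l)>0 .
\]
The series $U=1/(1-\gamma^dy)$ satisfies $U=(1+(\gamma^d-a)\,y\,U)/(1-ay)$ for
every $a$. Using this for $a=a_1,\dots,a_n$ in turn gives
$U=\sum_{j=1}^{n+1}c_jU_j$. Hence
\begin{equation}\label{eq:cox}
b_\gamma=\sum_{r=0}^{d-1}\sum_{j=1}^{n+1}(1-\gamma)\gamma^rc_j\cdot z^rU_j ,
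\end{equation}
and all coefficients of this linear combination are positive.

Consider the $nd$ series $z^rU_j$ with $0\le r<d$ and $1\le j\le n$. They lie in
the $nd$-dimensional space of fractions with denominator
$\prod_{l\le n}(1-a_ly)$ and a numerator of degree less than $nd$ in $z$. Their
orders of vanishing at $0$ are pairwise distinct, so they form a basis. We
compute the coordinates of $R$ in this basis by Gaussian elimination. We then
choose $\delta\in(0,1)$ such that $\delta$ times the absolute value of each
coordinate is smaller than the corresponding coefficient in~\eqref{eq:cox}. Now
both series $b_\gamma\pm\delta R$ are positive rational combinations of the
$z^rU_j$ with $j\le n+1$.

Each $z^rU_j$ is a positive rational multiple of the generating function of an
expression. This expression is the sequence of $r+d(j-1)$ copies of $\one$ and
of the loops $(\one;\dots;\one)^{*a_l}$ for $l\le j$ with $a_l>0$, where each
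loop body has $d$ copies of $\one$. An empty sequence is read as $\zero$. A
positive combination of generating functions, divided by its value at $z=1$, is
a convex combination, and so it is realized by nested choices. This gives
$Y^\pm$. All numbers and expressions have polynomial size.
\qed
\end{proof}

\subsection{Proof for Section~\ref{sec:upper}: Acyclic nets}

\begin{proof}[of Proposition~\ref{prop:acyclic}]
Fix a topological order of the net. Suppose that $t$ is immediately followed by
$u$ in a firing sequence, and that $u$ precedes $t$ in the order. Then
$\postset{t}\cap\preset{u}=\emptyset$, and so the two can be swapped. Hence
sorting a firing sequence yields a firing sequence. In the sorted sequence, all
tokens of a place are produced before any of them is consumed. By 1-safeness,
each place thus receives at most one token during an entire execution.

In a free-choice net, the conflict sets are classes of transitions with the same
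preset. Each class $C$ is therefore scheduled at most once, and we can draw its
transition $t_C$ in advance, independently of the other classes. Under a fixed
scheduler that always takes the first enabled class, these choices determine the
execution, and its time $\theta((t_C)_C)$ is computable in polynomial time.
After scaling the weights to integers we have
\[
ET_\W\cdot\prod_Cw(C)=\sum_{(t_C)_C}\theta\bigl((t_C)_C\bigr)\prod_Cw(t_C).
\]
The right-hand side sums polynomial-time computable natural numbers over strings
of polynomial length, and so it is a \sharpp{} function.
\qed
\end{proof}

\subsection{Proofs for Section~\ref{sec:lower}: The initial table and fair coins}

\subsubsection{Formulas of small height.}
To build the initial table we keep each signal together with its negative. This
gives exact arithmetic on signals. It also duplicates the operands, so we can
afford it only for formulas of logarithmic height.

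A \emph{twin} for a series $G$ at base $\gamma$ consists of a rational
$\sigma>0$ and expressions $X^+,X^-$ with signals $\sigma G$ and $-\sigma G$ at
base $\gamma$. A \emph{signal formula} is a binary tree whose leaves are simple
series with rates at most $\rho=1-2^{-k}$, and whose inner nodes are the
operations $G+H$, $G-H$, $G\odot H$ and $G\circ H=(1-z)GH$.

\begin{lemma}\label{lem:twin}
Given a signal formula of height $n$, one can compute a twin for its value, at
base $1-2^{-(k+n+1)}$, in time polynomial in $k$, $2^n$ and the size of the
formula.
\end{lemma}
\begin{proof}
For a node at distance $l$ from the root we use the base $1-2^{-(k+n+1-l)}$,
which is larger than $\rho$. For a leaf $G$, Lemma~\ref{lem:real} applied to
$(1-z)G$ gives a twin.

For an inner node, let $(\sigma,X^+,X^-)$ and $(\sigma',Y^+,Y^-)$ be twins for
its operands $G$ and $H$ at base $\gamma$. We first form two expressions
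$Z^\pm$.
\begin{itemize}
\item For $G+H$, let $Z^\pm=X^\pm\oplus_pY^\pm$ with
$p=\sigma'/(\sigma+\sigma')$. Then
\[
f_{Z^\pm}=b_\gamma\pm p\sigma\,(1-z)(G+H).
\]
For $G-H$, exchange $Y^+$ and $Y^-$.
\item For $G\circ H$, let $Z^\pm=(X^+;Y^\pm)\oplus_{1/2}(X^-;Y^\mp)$. The terms
that contain only one of $G$ and $H$ cancel, and so
\[
f_{Z^\pm}=b_\gamma^2\pm\sigma\sigma'(1-z)(G\circ H).
\]
\item For $G\odot H$, let
$Z^\pm=(X^+\parallel Y^\pm)\oplus_{1/2}(X^-\parallel Y^\mp)$. In the same way,
\[
f_{Z^\pm}=(1-z)(B_\gamma\odot B_\gamma)\pm\sigma\sigma'(1-z)(G\odot H).
\]
\end{itemize}
In each case the first summand is a simple probability generating function with
rates in $\{\gamma,\gamma^2\}$. Rebasing both $Z^+$ and $Z^-$ to $\gamma^+$,
with the same $\delta$, gives the required twin.

From one level to the next, the maximal size of a twin is multiplied by at most
a constant and increased by a polynomial in $k+n$. The time bound follows.
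\qed
\end{proof}

\subsubsection{The initial table.}
We use the parameters of Section~\ref{sec:store}. For a divisor $d>1$ of $m$ and
an integer $l\ge K$, let
\[
E_{d,l}(z)=\frac{1}{1-(\rho^lz)^d}=\sum_{t\,:\,d\mid t}\rho^{lt}z^t .
\]
The period $d$ can be exponentially large. However, $d$ is a product of at most
$K$ distinct small primes $q$. Choose positive integers $l_q$ with sum $l$. Then
$E_{d,l}$ is the Hadamard product of the simple series
$1/(1-(\rho^{l_q}z)^q)$. So, for polynomially bounded $l$, it is the value of a
signal formula of polynomial size and height $O(\log K)$.

\begin{proof}[of Lemma~\ref{lem:load}]
We define one factor for the rings of zeros and one for the truth table, and
then realize their product.

\emph{The rings of zeros.} For $0\le j<J$, let $E=E_{m,K}$ and
$E'=E_{m,2K+j}$, and put
\[
Z_j=(E'-1)E^2-E'(E-1)^2=E'E^2\,\rho^{2Km}\,z^m\,(\rho^{jm}-z^m).
\]
The second form follows from $E_{m,l}-1=\rho^{lm}z^mE_{m,l}$. It shows that
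$Z_j(\rho^j\omega)=0$ for all $\omega\in\Omega$, and that $Z_j(\rho^J\omega)$ is
a positive real number that does not depend on $\omega\in\Omega$.

\emph{The variables.} Put $\eta_0=(K+J)m\,2^{-k}$, so that $2s\eta_0\le\eta$.
For $1\le i\le N$, let
\[
d_i=m/q_i,\qquad n_i=(K+J)d_i,\qquad \theta_i=n_i2^{-k}=\eta_0/q_i,\qquad
I_i=\theta_iE_{d_i,K}.
\]
We claim that
\begin{equation}\label{eq:var}
|I_i(\rho^J\omega)-x_i(\omega)|\le\eta_0\qquad\text{for all }\omega\in\Omega .
\end{equation}
Indeed, $I_i(\rho^J\omega)=\theta_i/(1-\rho^{n_i}\xi)$, where $\xi=\omega^{d_i}$
is a $q_i$-th root of unity. If $x_i(\omega)=1$, then $\xi=1$. Since
$\theta_i-\theta_i^2/2\le1-\rho^{n_i}\le\theta_i$ and $\theta_i\le1$, the value
lies in $[1,1+\theta_i]$. If $x_i(\omega)=0$, then $\xi\ne1$. Since $q_i$ is
odd, we get
\[
|1-\rho^{n_i}\xi|=|\xi^{-1}-\rho^{n_i}|\ge|\mathrm{Im}\,\xi|
\ge\sin(\pi/q_i)\ge2/q_i .
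\]
So the absolute value is at most $\eta_0/2$. This proves~\eqref{eq:var}.

\emph{The truth table.} Represent the literal $x_i$ by $I_i$, and the literal
$\neg x_i$ by $1-I_i$. Let
\[
\Psi=\prod_{C}\Bigl(1-\prod_{\ell\in C}(1-\ell)\Bigr),
\]
where $C$ ranges over the clauses of $\psi$, and $\ell$ over the series that
represent the literals of $C$. If $|b_l|\le1$ and $|a_l-b_l|\le e_l$ for all
$l$, then $|\prod_la_l-\prod_lb_l|\le\prod_l(1+e_l)-1$. We apply this to the
inner products and then to the outer product. By~\eqref{eq:var}, the number
$v(\omega)=\Psi(\rho^J\omega)$ differs from the truth value of $\psi$ at
$(x_1(\omega),\dots,x_N(\omega))$ by at most
$(1+\eta_0)^s-1\le2s\eta_0\le\eta$. So $v$ is an $\eta$-copy of the truth table
with phase $0$.

\emph{The expression.} Let $G=Z_0\cdots Z_{J-1}\cdot\Psi$. If we arrange the
long products as balanced trees, then $G$ is given by an arithmetic formula over
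$+,-,\times$ of polynomial size and logarithmic height. Its leaves are rational
constants and series $E_{d,l}$ with $l\le2K+J$.

We turn each subformula $G'$ into a signal formula for $(1-z)^{e'}G'$, where
$e'\ge0$ is smaller than the number of leaves of $G'$. For a leaf we take
$e'=0$. For a product whose operands have exponents $e_1$ and $e_2$, we use
$\circ$ and obtain $e'=e_1+e_2+1$. For a sum or difference we first make the
exponents equal: if, say, $e_1<e_2$, then we replace the first operand $H$ by
$H\circ(1-z)^{e_2-e_1-1}$. The result is a signal formula for $(1-z)^eG$, with
$e$ polynomially bounded, which still has polynomial size and logarithmic
height.

By Lemma~\ref{lem:twin} we obtain in polynomial time an expression whose signal
is a positive multiple of $(1-z)^eG$. By the properties of the $Z_j$, it stores
the table $\omega\mapsto(1-\rho^J\omega)^e\,v(\omega)$ at depth $J$.

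It remains to remove the factor $(1-\rho^J\omega)^e$, for which we use
Lemma~\ref{lem:linear}. The filter with $d=1$ and $\kappa(1)=1$ moves the table,
unchanged, to depth $J-2$. Let $A$ be the sequence of $e$ copies of
$\one^{*\rho^2}$. Then
\[
f_A(\rho^{J-2}\omega)=\frac{(1-\rho^2)^e}{(1-\rho^J\omega)^e}.
\]
So after the delay by $A$ we store $v$ at depth $J-2$.
\qed
\end{proof}

\subsubsection{Simulating rational weights.}
We finish with the second reduction.

\begin{proof}[of Lemma~\ref{lem:coins}]
In a block-structured net, each conflict set with more than one element consists
of two transitions of time $0$. They lead from a single place $u$ to places
$u_1$ and $u_2$, with probabilities $a/b$ and $1-a/b$ for integers $0<a<b$. Let
$n$ be the number of bits of $b$. We replace the two transitions by a gadget
that draws an $n$-bit number $y$ with fair coins, most significant bit first.
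The gadget moves the token to $u_1$ if $y<a$, moves it to $u_2$ if $a\le y<b$,
and starts again if $y\ge b$.

A place of the gadget records how many bits have been drawn, and whether they
form a number smaller than, equal to, or larger than the corresponding prefix of
$a$, and likewise for $b$. We keep only the places that are reachable from the
start place of the gadget, of which there are at most $9n$. Each of them has two
output transitions, one for each value of the next bit. One further transition
leads from $u$ to the start place. All new transitions have time $0$, weight
$1$, one input place and one output place.

From every place of the gadget the token can reach $u_1$ or $u_2$. Starting from
$u$, it reaches them with probabilities $a/b$ and $1-a/b$, and its timestamp
does not change. So the new net is a sound, 1-safe, free-choice workflow net,
and its execution time has the same distribution as before.
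\qed
\end{proof}

\end{document}
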